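\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\mb}{\mathcal{M}_{\mathrm{B}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[Jump loci of analytic germ complements]{Jump loci of analytic germ complements via one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

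\begin{document}

\begin{abstract}
We give a short topological proof of the theorem of Budur and Wang that the cohomology jump loci of the local complement of a complex analytic germ are finite unions of torsion translated subtori. It uses one log resolution and basic facts about constructible sheaves, and it reads off equations for the components from the resolution. The same proof covers singular analytic ambient germs and coefficients of any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\sX,0)\subsetneq(\bC^n,0)$ be a complex analytic germ and let $U=B\setminus\sX$ be its \emph{small ball complement}, where $B$ is an open ball of sufficiently small radius centered at $0$. The rank one local systems on $U$ form the algebraic group $\mb(U)=\Hom(H_1(U,\bZ),\bC^*)$. Since $U$ is homotopy equivalent to a finite CW-complex, the \emph{cohomology jump loci}
$$
\cV^i_k(U)=\{L\in\mb(U)\mid \dim H^i(U,L)\ge k\}
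$$
are Zariski closed. This note gives a new proof of the following result.

\begin{theorem}[Budur--Wang {\cite[Theorem 1.1]{BW}}]\label{thmMain}
For every germ $(\sX,0)$ and all $i,k$, the irreducible components of $\cV^i_k(U)$ are translates of subtori of $\mb(U)$ by torsion points.
\end{theorem}

The proof also says which translates can occur. Let $f_1,\ldots,f_r$ be reduced equations for the irreducible components of $\sX$ of codimension one; there may be other components, and $r$ may be $0$. For $t\in\bC^*$, let $\ell_t$ be the rank one local system on $\bC^*$ with monodromy $t$. For $\lambda\in(\bC^*)^r$, put
\begin{equation}\label{eqL}
L_\lambda=f_1^{-1}\ell_{\lambda_1}\otimes\cdots\otimes f_r^{-1}\ell_{\lambda_r}.
\end{equation}
Then $\lambda\mapsto L_\lambda$ identifies $(\bC^*)^r$ with $\mb(U)$, as we recall in Section \ref{secEnd}.

By Hironaka's theorem \cite{Hi,BM}, applied to the product of the ideals of $\sX$ and of $\{0\}$, there is a proper holomorphic map $\pi:Y\to B$ from a complex manifold such that:
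\begin{itemize}
\item $\pi$ is an isomorphism over $U$, so that we may regard $U$ as an open subset of $Y$;
\item $D=Y\setminus U$ is a simple normal crossing divisor;
\item the compact set $E=\pi^{-1}(0)$ is a union of components of $D$.
\end{itemize}
We fix one such log resolution. Let $D_1,\ldots,D_m$ be the components of $D$ that meet $E$, and let
$$
a_j=\bigl(\ord_{D_j}(f_1\circ\pi),\ldots,\ord_{D_j}(f_r\circ\pi)\bigr)\in\bZ^r.
$$
In multi-index notation, the monodromy of $L_\lambda$ around $D_j$ is $\lambda^{a_j}$.

\begin{theorem}\label{thmRes}
Every irreducible component of $\cV^i_k(U)$ is a connected component of one of the algebraic subgroups
$$
G_J=\{\lambda\in(\bC^*)^r\mid \lambda^{a_j}=1\text{ for all }j\in J\},\qquad J\subset\{1,\ldots,m\}.
$$
\end{theorem}

The proof of Theorem \ref{thmMain} in \cite{BW} reduces to a hypersurface, and then to polynomials over $\bar{\bQ}$ by means of an algebraization theorem, Artin approximation and resolution of singularities. It goes on to combine Bernstein--Sato ideals and the Riemann--Hilbert correspondence with the Gelfond--Schneider theorem and Laurent's theorem on torsion points. The later theory of absolute sets \cite{BW-abs} is far more general, but rests on the same comparison of Betti and de Rham data. Esnault and Kerz \cite{EK} obtain structure theorems for jump loci from Galois actions and $p$-adic analysis; see \cite{Li} for recent work in that direction. These later approaches concern algebraic varieties. For a recent Hodge-theoretic treatment of global jump loci, see \cite{CDHP}. The argument below works directly with the analytic germ, in any codimension, and uses no $\mathcal{D}$-modules, Hodge theory or number theory.

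A relation with log resolutions as in Theorem \ref{thmRes} is known for the support $\bigcup_i\cV^i_1(U)$ of a hypersurface germ \cite{BLSW}, following work of Sabbah \cite{Sa}. In the global setting, Hodge theory gives a related decomposition of the space of unitary local systems into polytopes \cite{Bu}.

The idea of the proof is to vary $\lambda$ along one one-parameter subgroup at a time. For $b\in\bZ^r$ and $t\in\bC^*$, write $t^b=(t^{b_1},\ldots,t^{b_r})$. Passing from $L_\lambda$ to $L_{\lambda t^b}$ means tensoring with $g^{-1}\ell_t$, where $g=f_1^{b_1}\cdots f_r^{b_r}$. There are three steps.

\begin{enumerate}[label={\it Step \arabic*:},leftmargin=*]
\item On $\bC^*$, twisting a constructible complex by $\ell_t$ does not change its Betti numbers, provided that $1$ is not an eigenvalue of the monodromy at the origin before or after the twist. This is an Euler characteristic count.
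\item We push $L_\lambda$ forward by $g$. A local circle action shows that Step 1 applies as long as the monodromy around the zeros and poles of $g$ on $Y$ stays nontrivial.
\item Hence a component of $\cV^i_k(U)$ is stable under every one-parameter subgroup that preserves those equations $\lambda^{a_j}=1$ which hold on it. This forces it to be a component of some $G_J$.
\end{enumerate}

Isolated points are singled out in \cite{BW} as the test for any proof. Here they are handled as follows. If $\lambda$ is isolated in $\cV^i_k(U)$, then the $a_j$ with $\lambda^{a_j}=1$ span $\bQ^r$, since otherwise Step 2 would move $\lambda$ inside $\cV^i_k(U)$ in a direction $b\neq0$ orthogonal to them. So $\lambda$ is torsion.

The tools all have precedents. Step 1 is an elementary form of the one-dimensional case of generic vanishing on tori, due to Gabber and Loeser \cite{GL}, who also argue by reduction to one-dimensional tori. Computing twisted cohomology from a map to a curve and an Euler characteristic is the method of Arapura \cite{Ar} and Dimca \cite{Di} for $H^1$. The graph of a meromorphic germ is used by Siersma and Tib\u{a}r \cite{ST}, and direct images under the graph embedding by Nguyen and Takeuchi \cite{NT}. The local computation at a normal crossing goes back to the geometric approach to the Monodromy Theorem \cite{Cl,AC}. In \cite{BLW}, a one-variable monodromy theorem is deduced from Theorem \ref{thmMain}. The point of this note is that a one-variable statement which is uniform in $\lambda$, namely Theorem \ref{thmMove}, is easy to prove directly and implies Theorem \ref{thmMain}.

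Sections \ref{secCurve}, \ref{secMero} and \ref{secTori} carry out the three steps, and Section \ref{secEnd} puts them together. Section \ref{secSing} treats singular ambient germs and other coefficient fields.

\section{Constructible sheaves on $\bC^*$}\label{secCurve}

In this section we prove:

\begin{prop}\label{propCurve}
Let $M$ be a bounded complex of sheaves of vector spaces on $\bC^*$ whose cohomology sheaves have finite-dimensional stalks and are locally constant outside a finite set $S$. Let $\Delta^*$ be a punctured disc around $0$ disjoint from $S$. Then, for each $i$, the number $\dim H^i_c(\bC^*,M\otimes\ell_t)$ is the same for all $t\in\bC^*$ such that $H^\bullet(\Delta^*,M\otimes\ell_t)=0$.
\end{prop}

\begin{proof}
Take such a $t$. Put $\cF^q_t=\cH^q(M)\otimes\ell_t$ and $C=\bC^*\setminus S$. A local system on $\Delta^*$ has cohomology only in degrees $0$ and $1$, so the spectral sequence
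$$
H^p(\Delta^*,\cF^q_t)\Rightarrow H^{p+q}(\Delta^*,M\otimes\ell_t)
$$
degenerates. Thus $H^0(\Delta^*,\cF^q_t)=0$, that is, $1$ is not an eigenvalue of the monodromy of $\cF^q_t$ around $0$. The dual of the local system $\cF^q_t|_C$ then has no nonzero global section either. Since $S$ is finite, Poincar\'e duality on $C$ gives
$$
H^2_c(\bC^*,\cF^q_t)=H^2_c(C,\cF^q_t)=0.
$$
So the spectral sequence $H^p_c(\bC^*,\cF^q_t)\Rightarrow H^{p+q}_c(\bC^*,M\otimes\ell_t)$ also has only the columns $p=0,1$, and
\begin{equation}\label{eqTwo}
\dim H^i_c(\bC^*,M\otimes\ell_t)=\dim H^0_c(\bC^*,\cF^i_t)+\dim H^1_c(\bC^*,\cF^{i-1}_t).
\end{equation}

A compactly supported section of $\cF^q_t$ vanishes near $0$, hence on the connected set $C$. Therefore $H^0_c(\bC^*,\cF^q_t)$ is the space of sections supported on $S$. Its dimension does not depend on $t$, because $\ell_t$ is trivial near $S$. The Euler characteristic
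$$
\dim H^0_c(\bC^*,\cF^q_t)-\dim H^1_c(\bC^*,\cF^q_t)=\chi(C)\cdot\rank(\cF^q_t|_C)+\sum_{s\in S}\dim(\cF^q_t)_s
$$
does not depend on $t$ either. Hence both terms on the right of \eqref{eqTwo} are independent of $t$.
\end{proof}

\section{Meromorphic germs}\label{secMero}

Fix $b\in\bZ^r$ and let $g=f_1^{b_1}\cdots f_r^{b_r}:U\to\bC^*$. As a meromorphic function on $Y$, it has order $a_j\cdot b$ along $D_j$. Consider the Zariski open set
\begin{equation}\label{eqOmega}
\Omega_b=\{\lambda\in(\bC^*)^r\mid \lambda^{a_j}\ne1\text{ for all $j$ with }a_j\cdot b\ne0\}.
\end{equation}
The main step of the proof is:

\begin{theorem}\label{thmMove}
If $\lambda$ and $\lambda t^b$ both lie in $\Omega_b$, then $\dim H^i(U,L_\lambda)=\dim H^i(U,L_{\lambda t^b})$ for all $i$.
\end{theorem}

We use the following standard facts. Complexes are bounded, and we omit restrictions from the notation for hypercohomology.

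\begin{enumerate}[label=(\alph*)]
\item\label{fCone} \emph{Conic structure} \cite{BV}. For every ball $B'\subset B$ centered at $0$, the inclusion $U\cap B'\subset U$ is a homotopy equivalence.
\item\label{fBase} \emph{Proper base change} \cite[\S\S2.5--2.6]{KS}. If $h$ is a proper map of locally compact spaces, then $\cH^i(Rh_*K)_x=H^i(h^{-1}(x),K)$.
\item\label{fLim} \emph{Continuity} \cite[\S\S2.5--2.6]{KS}. If $A$ is a locally closed subset of a manifold, then $H^i(A,K)=\varinjlim H^i(W,K)$, where $W$ runs over the open neighborhoods of $A$.
\item\label{fCons} \emph{Constructibility} \cite[\S8.5]{KS}. On complex manifolds, analytically constructible complexes are stable under $\otimes$, under $R\cH om$, and under direct image by a holomorphic map that is proper on the support.
\end{enumerate}

Let $\gamma:U\to Y\times\bP^1$, $x\mapsto(x,g(x))$, be the graph of $g$, and let $\varphi:E\times\bP^1\to\bP^1$ be the projection, which is proper. Define
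$$
K_\lambda=(R\gamma_*L_\lambda)|_{E\times\bP^1},\qquad N_\lambda=R\varphi_*K_\lambda.
$$

\begin{lemma}\label{lemFormal}
For all $\lambda\in(\bC^*)^r$ and $t\in\bC^*$:
\begin{enumerate}
\item the cohomology sheaves of $N_\lambda$ have finite-dimensional stalks and are locally constant outside a finite subset of $\bP^1$;
\item $H^i(U,L_\lambda)\cong H^i(\bP^1,N_\lambda)$;
\item $N_{\lambda t^b}|_{\bC^*}\cong N_\lambda|_{\bC^*}\otimes\ell_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=g_1/g_0$, with $g_0$ and $g_1$ monomials in $f_1,\ldots,f_r$, and let $w=w_1/w_0$ be the coordinate on $\bP^1$. Then $\gamma(U)$ is the complement of $D\times\bP^1$ in the closed analytic set $\{w_0g_1=w_1g_0\}$. So the extension by zero $\gamma_!L_\lambda$ is constructible. By \ref{fCons}, so are $R\gamma_*L_\lambda=R\cH om(\bC_{U\times\bP^1},\gamma_!L_\lambda)$, its tensor product with $\bC_{E\times\bP^1}$, and the direct image $N_\lambda$ of the latter. On the compact curve $\bP^1$, this is the assertion.

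(2) The map $h:Y\times\bP^1\to B$ induced by $\pi$ is proper, its fiber over $0$ is $E\times\bP^1$, and $h\circ\gamma$ is the inclusion of $U$ in $B$. By \ref{fCone} and \ref{fBase},
$$
H^i(U,L_\lambda)=\cH^i(Rh_*R\gamma_*L_\lambda)_0=H^i(E\times\bP^1,K_\lambda)=H^i(\bP^1,N_\lambda).
$$

(3) We have $L_{\lambda t^b}=L_\lambda\otimes g^{-1}\ell_t$, and $g$ is the second component of $\gamma$. Over $\bC^*$, apply the projection formula to $\gamma$ and then to $\varphi$. It is valid because $\ell_t$ is locally trivial of rank one.
\end{proof}

The hypothesis on the monodromy enters only in the next lemma.

\begin{lemma}\label{lemVanish}
Let $\lambda\in\Omega_b$. Then the stalks of $N_\lambda$ at $0$ and $\infty$ vanish, and $H^\bullet(\Delta^*,N_\lambda)=0$ for every sufficiently small punctured disc $\Delta^*$ around $0$.
\end{lemma}

\begin{proof}
Let $K'=R\kappa_*\kappa^{-1}K_\lambda$, where $\kappa:E\times\bC^*\to E\times\bP^1$ is the inclusion. We claim that $K_\lambda$ and $K'$ both have zero stalk at $(y,c)$, for every $y\in E$ and $c\in\{0,\infty\}$.

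Suppose first that $a_j\cdot b=0$ for all $D_j$ through $y$. Then $g$ is holomorphic and nonzero at $y$. So $\gamma(U)$ misses a neighborhood of $(y,c)$, and the claim is clear.

Otherwise, pick $D_j$ through $y$ with $a_j\cdot b\neq0$. By assumption, $\lambda^{a_j}\ne1$. Choose coordinates $z_1,\ldots,z_n$ centered at $y$ in which the components of $D$ are coordinate hyperplanes and $D_j=\{z_1=0\}$. Then $g=u\,z_1^{e_1}\cdots z_n^{e_n}$, with $u$ a unit and $e_1=a_j\cdot b\ne0$. Replacing $z_1$ by $u^{1/e_1}z_1$, we may assume that $u=1$. For a small polydisc $P$ centered at $y$, let the unit circle $S^1$ act on $P\times\bP^1$ by
$$
\theta\cdot(z_1,z_2,\ldots,z_n,w)=(\theta z_1,z_2,\ldots,z_n,\theta^{e_1}w).
$$
Rotation of $z_1$ preserves $U\cap P$ and $E\cap P$, and $\gamma:U\cap P\to P\times\bP^1$ is equivariant.

Let $W\subset P\times\bP^1$ be open and invariant. Then $\gamma^{-1}(W)$ is invariant and $z_1$ does not vanish on it. Hence $\gamma^{-1}(W)\cong S^1\times W_+$, where $W_+=\gamma^{-1}(W)\cap\{z_1\in\bR_{>0}\}$. On each fiber of the projection to $W_+$, the local system $L_\lambda$ has monodromy $\lambda^{a_j}\ne1$, and therefore no cohomology. By \ref{fBase},
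$$
H^\bullet(W,R\gamma_*L_\lambda)=H^\bullet(\gamma^{-1}(W),L_\lambda)=0.
$$
Since $S^1$ is compact, every neighborhood of an invariant set contains an invariant open neighborhood. So \ref{fLim} gives $H^\bullet(A,R\gamma_*L_\lambda)=0$ for every invariant locally closed set $A\subset P\times\bP^1$. Taking for $A$ the fixed point $(y,c)$, we get $(K_\lambda)_{(y,c)}=0$. Taking $A=(E\cap P)\times\Delta_c^*$, with $\Delta_c^*$ a round punctured disc centered at $c$, and shrinking $P$ and $\Delta_c^*$, we get $K'_{(y,c)}=0$. This proves the claim.

By the claim and \ref{fBase}, both $N_\lambda=R\varphi_*K_\lambda$ and $R\varphi_*K'$ have zero stalks at $0$ and $\infty$. Now $R\varphi_*K'=R\iota_*(N_\lambda|_{\bC^*})$, where $\iota:\bC^*\to\bP^1$ is the inclusion. By Lemma \ref{lemFormal}(1), the stalk cohomology of this complex at $0$ equals $H^\bullet(\Delta^*,N_\lambda)$ for every sufficiently small $\Delta^*$.
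\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMove}]
Let $M=N_\lambda|_{\bC^*}$ and let $\tau\in\{1,t\}$. Since $\lambda\tau^b\in\Omega_b$, the two lemmas give
$$
H^i(U,L_{\lambda\tau^b})\cong H^i(\bP^1,N_{\lambda\tau^b})\cong H^i_c(\bC^*,M\otimes\ell_\tau)
$$
and $H^\bullet(\Delta^*,M\otimes\ell_\tau)=0$ for small $\Delta^*$. Now apply Proposition \ref{propCurve}.
\end{proof}

\section{One-parameter subgroups}\label{secTori}

The last step is a statement about tori alone. Here $a_1,\ldots,a_m\in\bZ^r$ may be arbitrary, and $G_J$ and $\Omega_b$ are defined as in Theorem \ref{thmRes} and \eqref{eqOmega}.

\begin{prop}\label{propTori}
Let $V\subset(\bC^*)^r$ be Zariski closed. Assume that for all $b\in\bZ^r$ and $t\in\bC^*$,
$$
\lambda\in V\cap\Omega_b\ \text{ and }\ \lambda t^b\in\Omega_b\quad\Longrightarrow\quad\lambda t^b\in V.
$$
Then every irreducible component $Z$ of $V$ is a connected component of some $G_J$. In particular, $Z$ is a torsion translate of a subtorus.
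\end{prop}

\begin{proof}
Let $J$ be the set of those $j$ for which $\lambda^{a_j}=1$ holds identically on $Z$, and let the torus $T$ be the identity component of $G_J$. Being a connected subset of $G_J$, the set $Z$ lies in a single coset of $T$. We show that $Z$ is stable under $T$, and so equals this coset.

It suffices to treat a one-parameter subgroup $t\mapsto t^b$ of $T$, because these generate $T$. For such $b$ we have $a_j\cdot b=0$ for all $j\in J$. So none of the equations $\lambda^{a_j}=1$ with $a_j\cdot b\neq0$ holds identically on $Z$. As $Z$ is irreducible, $Z\cap\Omega_b\ne\emptyset$. Consider the map
$$
\mu:Z\times\bC^*\to(\bC^*)^r,\qquad(\lambda,t)\mapsto\lambda t^b.
$$
The pairs with $\lambda\in\Omega_b$ and $\lambda t^b\in\Omega_b$ form a Zariski open subset of $Z\times\bC^*$. It contains $(Z\cap\Omega_b)\times\{1\}$, so it is dense, and by assumption $\mu$ maps it into $V$. Thus the closure of the image of $\mu$ is an irreducible subset of $V$ containing $Z$. It must be $Z$, as required.

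It remains to find a torsion point on $Z=\lambda T$. If $d$ is the order of the finite group $G_J/T$, then $\lambda^d\in T$. Since $T$ is divisible, $\lambda^d=\nu^d$ for some $\nu\in T$. Then $\lambda\nu^{-1}\in Z$ is torsion.
\end{proof}

\section{End of the proof}\label{secEnd}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmRes}]
Poincar\'e duality on $U$ and the exact sequence of compactly supported cohomology for $U\subset B$ give
$$
H_1(U,\bZ)\cong H^{2n-1}_c(U,\bZ)\cong H^{2n-2}_c(\sX\cap B,\bZ).
$$
So $H_1(U,\bZ)$ is free on the meridians of the $r$ components of $\sX$ of codimension one. Each of $f_1,\ldots,f_r$ has winding number $1$ along its own meridian and $0$ along the others. Hence $\lambda\mapsto L_\lambda$ is an isomorphism of algebraic groups $(\bC^*)^r\to\mb(U)$.

By Theorem \ref{thmMove}, the closed subset $V=\cV^i_k(U)$ of $(\bC^*)^r$ satisfies the assumption of Proposition \ref{propTori}. Both theorems follow.
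\end{proof}

\section{Singular ambient germs}\label{secSing}

In \cite[Theorem 6.1]{BW}, Theorem \ref{thmMain} is extended to complements in a singular germ, under the assumption that the germs are algebraic. The proof above does not need that assumption, nor complex coefficients.

\begin{theorem}\label{thmSing}
Let $(\sX,0)\subsetneq(\sY,0)\subset(\bC^n,0)$ be germs of analytic sets such that $U=(\sY\cap B)\setminus\sX$ is smooth, where $B$ is a small ball. Let $f_1,\ldots,f_r$ be holomorphic germs on $(\sY,0)$ with no zeros on $U$. Let $\bK$ be an algebraically closed field, and define $L_\lambda$ for $\lambda\in(\bK^*)^r$ by \eqref{eqL}. Then every irreducible component of
$$
\{\lambda\in(\bK^*)^r\mid\dim_{\bK}H^i(U,L_\lambda)\ge k\}
$$
is a torsion translate of a subtorus of $(\bK^*)^r$.
\end{theorem}

\begin{proof}
We may assume that $U$ is dense in $\sY\cap B$. The conic structure theorem applies to the pair $(\sY,\sX)$. So \ref{fCone} holds, $U$ has the homotopy type of a finite CW-complex, and the set in question is Zariski closed. Since $U$ is smooth, resolution of singularities gives a proper map $\pi:Y\to\sY\cap B\subset B$ with the three properties listed in the introduction.

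Section \ref{secMero} uses nothing else about $U$, and about $f_1,\ldots,f_r$ it uses only that they are holomorphic on $Y$ and invertible on $U$. The sheaf theory of Sections \ref{secCurve} and \ref{secMero} is valid over any field of coefficients. Hence Theorem \ref{thmMove} holds for $\lambda\in(\bK^*)^r$ and $t\in\bK^*$. Finally, the proof of Proposition \ref{propTori} applies over $\bK$, with $G_J$ given its reduced structure.
\end{proof}

\end{document}
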